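# Накат крутых и обрушенных волн на берег

Claude

*Autonomous unpublished manuscript*

Зависимость высоты наката от крутизны фронта получена из полных нелинейных уравнений мелкой воды, допускающих боры, для откоса длины $L$, сопряженного с бассейном глубины $h$. Накат волны малой высоты $a$ с коротким фронтом крутизны $s$ и ограниченным числом колебаний в главном порядке не превышает $4\sqrt{asL}$ и при любой крутизне не превышает $\mathrm{const}\cdot a^{4/5}h^{1/5}$. Первая оценка достигается на прямолинейном фронте, вторая (по порядку величины) на боре. Для деформированной синусоиды накат асимптотически растет как $s^{1/4}$, а затем насыщается.

# Runup of steep and broken waves on a beach

The dependence of runup on front steepness is derived from the full nonlinear shallow-water equations, with bores allowed, for a slope of length $L$ joined to a basin of depth $h$. A wave of small height $a$, with a short front of steepness $s$ and a bounded number of oscillations, climbs to at most $4\sqrt{asL}$ to leading order, and to at most $\mathrm{const}\cdot a^{4/5}h^{1/5}$ whatever its steepness. A straight front attains the first bound, and a bore attains the second in order of magnitude. For the nonlinearly deformed sine wave the asymptotic steepness exponent is $1/4$, rather than the fitted $0.47$, and the growth stops at a finite level whose order is found.

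---

Analytical predictions of long-wave runup rest on the hodograph transformation (Carrier & Greenspan, 1958). It shows that linear theory gives the correct extreme runup, provided that the wave does not break and is linear at the toe of the slope (Synolakis, 1987; Pelinovsky & Mazova, 1992); for a recent extension see (Park, 2026). On this basis Didenkulova et al. (2006) computed the runup of a sine wave whose steepness has grown from $s_0$ to $s$, and fitted the amplification by $(s/s_0)^{0.47}$. A square-root fit followed (Didenkulova et al., 2007), as did a similar fit for single pulses (Abdalazeez et al., 2019). These formulas concern particular shapes, have no error estimates, and diverge as $s\to\infty$. Breaking is expected to remove the divergence, but the hodograph method and the well-posedness theory of the shoreline (Lannes & Métivier, 2017) both require a smooth flow. For a single bore there is an approximate characteristic rule (Whitham, 1958; Keller et al., 1960). Combined with the swash solution of Shen & Meyer (1963), it suggests a runup proportional to $a^{4/5}$. Below we prove steepness laws that hold for every admissible solution of the nonlinear equations, broken or not. They are (22), (24) and (30) for waves of general shape and straight fronts, and (28) and (31) for the deformed sine wave.

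The proof begins with the relative energy method (Dafermos, 1979; DiPerna, 1979). Energy alone does not locate the shoreline, since a thin sheet of water high on the beach costs almost no energy. We exclude such sheets by a barrier for the shoreward Riemann invariant. The idea of building integrals of mass and energy into an invariant region is due to Tsuge (2021, 2023), who used it in gas dynamics.

We measure horizontal distances in units of $L$, heights in units of $h$, and time in units of $L/\sqrt{gh}$. Steepness is then measured in units of the beach slope $\alpha=h/L$. The $x$ axis points onshore, and the bed is $b(x)=\max(x,-1)$. The total depth $H\ge0$ and the velocity $u$ obey

$$H_t+(Hu)_x=0,\qquad (Hu)_t+\left(Hu^2+\tfrac12H^2\right)_x=-Hb'. \tag{1}$$

Put $c=\sqrt H$, and let $\langle\cdot\rangle$ be the average over $-1<\xi<1$ with weight $\frac2\pi\sqrt{1-\xi^2}$. By a *solution* we mean a weak solution of (1), with $H$ and $u$ bounded, which for every convex $C^1$ function $\varphi$ satisfies

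$$\big(H\langle\varphi(u+2c\xi)\rangle\big)_t+\big(H\langle(u+c\xi)\varphi(u+2c\xi)\rangle\big)_x\le-b'H\langle\varphi'(u+2c\xi)\rangle \tag{2}$$

in the sense of distributions, initial data included. This is the standard entropy class (Lions et al., 1994), and $\varphi(w)=w^2/2$ gives the energy inequality. The class contains smooth flows and flows with dissipative bores. Solutions are obtained by vanishing viscosity (Lions et al., 1996), the bounded force $b'$ adding only linear growth in time to the bound on $|u|+2c$. Uniqueness will not be needed.

Fix an observation time $T\ge4$. At $t=0$ the water on the slope is at rest, and the flat part carries a Riemann wave moving onshore:

$$H=1+f(-1-x),\qquad u=2(\sqrt H-1),\qquad x<-1. \tag{3}$$

Here $|f|\le1/2$, and $f$ vanishes outside $[0,T-2]$. The wave height is $a=\sup f-\inf f$, and the front steepness is $s=\sup f'$. The shoreline elevation $R(t)$ is the essential supremum of the wet set $\{x:H(x,t)>0\}$. The runup $R_{\max}$ is the essential supremum of $R$ over $[0,T]$.

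The wave of Didenkulova et al. (2006), cut to $n$ periods, is

$$f=a_0\sin\theta,\qquad \omega t-\pi=\tau(\theta)\equiv\theta-(1-\varepsilon)\sin\theta,\qquad -\pi\le\theta\le(2n-1)\pi, \tag{4}$$

where $s_0=a_0\omega$ and $\varepsilon=s_0/s\in[0,1]$. This is the parametric form of their Bessel series. The classical runup of the undeformed sine is $R_{\sin}=2a_0\sqrt{\pi\omega}$.

The constants in $C$, $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $T$ and on a number $n$ bounding the oscillations of $f$. They never depend on the solution. Statements involving $t$ hold for almost all $t\in[0,T]$.

We start with the linear problem $\bar\eta_t-(b\bar u)_x=0$, $\bar u_t+\bar\eta_x=0$ on $x<0$, for a smooth incident wave $\tilde f$ supported in $[0,T]$. Let $Y(t)=\bar\eta(0,t)$ and $\sigma=2\sqrt{-x}$. On the slope,

$$\bar\eta=\frac1\pi\int_{-1}^1\frac{Y(t+\sigma\xi)}{\sqrt{1-\xi^2}}\,d\xi,\qquad \bar u=\langle Y'(t+\sigma\xi)\rangle,\qquad \bar u_x=-\tfrac23\langle(1-\xi^2)Y'''(t+\sigma\xi)\rangle. \tag{5}$$

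On the flat part, $\bar\eta$ and $\bar u$ are the sum and the difference of $\tilde f(t-x-1)$ and a reflected wave. Matching at the toe shows that the harmonic $e^{i\Omega t}$ is reflected with a coefficient of modulus one, and that $Y(t+2)$ is obtained from $\tilde f$ by the Fourier multiplier

$$m(\Omega)=\frac2{\Phi(2\Omega)},\qquad \Phi(z)=e^{-iz}\big(J_0(z)+iJ_1(z)\big) \tag{6}$$

(Synolakis, 1987). The solution is causal, since $\Phi$ has no zeros with $\operatorname{Im}z\le0$ (Synolakis, 1988). The identity $\Phi'=-ie^{-iz}J_1/z$ and the Bessel asymptotics give

$$|m-2\sqrt{\pi i\Omega}\,|+|m'|\lesssim(1+|\Omega|)^{-1/2}. \tag{7}$$

Applied to $f$, the leading multiplier $2\sqrt{\pi i\Omega}$ gives the half-derivative

$$Y_0[f](t)=2\int_0^\infty\frac{f'(t-v)}{\sqrt v}\,dv=\int_0^\infty\frac{f(t)-f(t-v)}{v^{3/2}}\,dv. \tag{8}$$

This is the model from which the exponent 0.47 was fitted.

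To estimate the linear field, split a profile into octaves, $f=\sum f_N$ with $N=1,2,4,\dots$, using smooth even frequency cutoffs. The spectrum of $f_N$ lies in $N/2\le|\Omega|\le2N$, or in $|\Omega|\le2$ for $N=1$. Define the Besov norms

$$B_p(f)=\sum_N N^p\|f_N\|_1,$$

which increase with $p$, and write $B_p=B_p(\tilde f)$. The Fourier transform of $f_N$ is bounded by $\|f_N\|_1$, so (7) gives

$$|Y_0[f]|\lesssim B_{3/2}(f),\qquad |Y(t+2)-Y_0[\tilde f](t)|\lesssim B_{1/2}. \tag{9}$$

We also need the following bounds, with spatial norms taken over $x<0$:

$$\begin{aligned}
|\bar\eta|+\sqrt{-b}\,|\bar u|+\|\bar u\|_2&\lesssim B_{3/2},\\
|\bar u|+\int_0^T\big(\|\bar\eta_x\|_\infty+\|\bar u_x\|_2\big)dt&\lesssim B_{5/2},\\
|\bar\eta_x|+\int_0^T\|\bar u_x\|_\infty\,dt&\lesssim B_{7/2}.
\end{aligned} \tag{10}$$

On the flat part, the $k$-th derivatives of both waves are $O(B_{k+1})$ in the maximum norm and $O(B_{k+1/2})$ in $L^2$, which suffices.

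On the slope we use the Carlson–Beurling inequality: the kernel of a multiplier $q$ has $L^1$ norm at most $C(\|q\|_2\|q'\|_2)^{1/2}$. Applied to $m$ on one octave, it gives $\|Y_N\|_1\lesssim N^{1/2}\|\tilde f_N\|_1$. Write $Y_N=Y_N*\psi_N$, where $\psi_N(t)=N\psi(Nt)$ and $\psi$ is a Schwartz function whose transform equals one on $[-2,2]$. With $\Theta=1+N\sigma+N|t|$, the field (5) generated by $\psi_N$ satisfies

$$|\bar\eta|+\sigma|\bar u|\lesssim N,\quad |\bar u|\lesssim N^2\Theta^{-3/2},\quad |\bar\eta_x|=|\bar u_t|\lesssim N^3\Theta^{-3/2},\quad |\bar u_x|\lesssim N^4\Theta^{-5/2}.$$

By scaling it is enough to check this for $N=1$. If $\sigma\le\max(1,|t|/2)$, use the decay of $\psi$. Otherwise integrate by parts in $\xi$, once for $\bar u$ and $\bar u_t$ and twice for $\bar u_x$, and use

$$\int_{-1}^1|\psi^{(k)}(t+\sigma\xi)|(1-\xi^2)^{-1/2}d\xi\lesssim\sigma^{-1/2}.$$

The last bound follows by splitting the integral at $1-|\xi|=1/\sigma$. Taking norms with $|dx|=\sigma\,d\sigma/2$, convolving with $Y_N$ and summing over $N$ proves (10).

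We now pass to the nonlinear problem. All our runup formulas will come from the following comparison and the energy bound in its proof.

*Let $D>0$ satisfy*

$$D^{3/2}\ge\|f-\tilde f\|_2+B_{3/2}B_{5/2}. \tag{11}$$

*If $D$ and $B_{7/2}$ are smaller than a constant depending on $T$, then every solution of (1)–(3) obeys*

$$|R(t)-Y(t)|\lesssim D. \tag{12}$$

To prove this, extend the linear field to $x>0$ by $\bar\eta=Y$ and $\bar u=Y'$. Introduce the signed depth $d=\bar\eta-b$, and write $d_\pm=\max(\pm d,0)$. By (10) we may assume $|\bar\eta|,|\bar\eta_x|\le1/2$. Then $d\ge1/2$ on the flat part, and $-3/2\le d_x\le-1/2$ for $x>-1$. Also $|Y''|\le1/2$, because $Y''=-\bar\eta_x(0^-,t)$.

The Cauchy inequality gives $B_{5/2}^2\le B_{3/2}B_{7/2}\le B_{3/2}$, and hence $B_{5/2}\le\sqrt D$. Therefore

$$|\bar u|+|Y'|\lesssim\sqrt D,\qquad |d(Y(t),t)|\lesssim D. \tag{13}$$

For the second bound, note that $d(Y,t)=0$ when $Y\ge0$. When $Y<0$, formula (5) gives $|d(Y,t)|\le2\sqrt{|Y|}\sup|Y'|\lesssim B_{3/2}^{1/2}B_{5/2}\le D$.

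The linear field satisfies the nonlinear equations up to the residuals $r_1=d_t+(d\bar u)_x$ and $r_2=\bar u_t+\bar u\bar u_x+\bar\eta_x$. For $x<0$ they equal $(\bar\eta\bar u)_x$ and $\bar u\bar u_x$. For $x>0$ they equal $0$ and $Y''$. On $x<0$ we have $\sqrt{d_+}|\bar u|\lesssim B_{3/2}+B_{3/2}^{1/2}B_{5/2}\lesssim B_{3/2}$, while $\int_0^\infty d_+dx\le Y^2$. Thus (10) yields

$$\int_0^T\big(\|r_1\|_2+\|\sqrt{d_+}\,r_2\|_2\big)dt\lesssim D^{3/2},\qquad \int_0^T\|r_2\|_\infty\,dt\lesssim\sqrt D. \tag{14}$$

Put $V=u-\bar u$, and define the relative energy $e$ and its flux $j$ by

$$\Pi=\tfrac12(H-d_+)^2+Hd_-,\qquad e=\tfrac12HV^2+\Pi,\qquad j=\tfrac12uHV^2+\bar u\Pi+VH(H-d).$$

To the energy inequality add the mass equation multiplied by $\bar u^2/2-d$ and the momentum equation multiplied by $-\bar u$. Both multipliers are Lipschitz, so this is legitimate for weak solutions. The result is

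$$e_t+j_x\le P\equiv-\bar u_x(HV^2+\Pi)-HVr_2-(H-d_+)r_1. \tag{15}$$

For a bounded solution $|j|$ is at most a constant times $e$. The usual domain-of-dependence argument then shows that $e$ has bounded support. Let $E(t)=\int e\,dx$. By (3), $E(0)\lesssim\|f-\tilde f\|_2^2+\|\tilde f^2\|_2^2\lesssim D^3$, since $\|\tilde f^2\|_2\lesssim B_1B_{1/2}$.

Where $H\le2d_+$, we have $|HVr_2|\le2\sqrt{e\,d_+}\,|r_2|$. Where $H>2d_+$, we have $\Pi\ge H(H+|d|)/16$. The set $\{|d|<D\}$ has length at most $4D$, so the mass of water in $\{H>2d_+\}$ is $O(E/D+\sqrt{ED})$, and hence $O((E+D^3)/D)$. The Cauchy inequality now gives

$$\int|P|\,dx\lesssim\left[\|\bar u_x\|_\infty+\frac{\|r_1\|_2+\|\sqrt{d_+}\,r_2\|_2}{D^{3/2}}+\frac{\|r_2\|_\infty}{\sqrt D}\right](E+D^3).$$

By (10) and (14), the time integral of the bracket is $O(1)$. Gronwall's inequality yields

$$E(t)+\int_0^T\!\!\int|P|\,dx\,dt\le C_1D^3. \tag{16}$$

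Next introduce the mass and the corrected energy shoreward of $x$:

$$\mu=\int_x^\infty H\,dx',\qquad \mathcal E=\int_x^\infty e\,dx'-\int_0^t\!\!\int|P|\,dx'dt'.$$

They satisfy $\mu_x=-H$, $\mu_t=Hu$, $\mathcal E_x=-e$, $\mathcal E_t\le j$ and $|\mathcal E|\le C_1D^3$. For a sufficiently large constant $K$,

$$\mu\ge3D^2\ \text{ for }x\le Y-KD,\qquad \mu\le D^2\ \text{ for }x\ge Y+KD. \tag{17}$$

We take $D$ so small that $Y-KD>-1$. By (13), the integral of $d_+$ over $(Y-KD,Y)$ is at least $K^2D^2/8$, and the integral of $H$ differs from it by at most $\sqrt{2EKD}$. This gives the first inequality. The second follows from $\int Hd_-dx\le E$, because $d_-\ge KD/4$ for $x\ge Y+KD$. In particular, $R\ge Y-KD$.

For the upper bound on $R$ we must exclude a thin sheet. Set

$$\zeta=\mu-2D^2-\kappa\mathcal E,\qquad \kappa=\frac1{2C_1D}.$$

By (17), $\zeta\ge D^2/2$ for $x\le Y-KD$, and $\zeta<0$ for $x\ge Y+KD$. The barrier is

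$$W=Y'+Z,\qquad Z=\sqrt{(Y+MD-x)_++\Lambda\zeta_+^2+\nu^2}. \tag{18}$$

Here $\nu>0$ is arbitrary, and the constant $M\ge4K$ will be chosen below. The number $\Lambda$ is so large that $W$ exceeds the supremum of $u+2c$ wherever $\zeta\ge D^2/2$. It depends on the solution, but it will not enter the final bound.

We claim that $u+2c\le W$ wherever $H>0$. This holds for $x\le Y-KD$ by the choice of $\Lambda$. It also holds at $t=0$, because then $Y=Y'=0$ and $u+2c\le2\sqrt{KD}\le Z$ on $-KD\le x\le0$.

Take $\varphi(w)=w_+^2$, evaluated at $w=u+2c\xi-W$, and put $S=H\langle\varphi\rangle$. For any Lipschitz function $W$, inequality (2) implies on $x>-1$ that

$$S_t+\big(H\langle(u+c\xi)\varphi\rangle\big)_x\le-H\langle\varphi'\Gamma\rangle,\qquad \Gamma=1+W_t+(u+c\xi)W_x. \tag{19}$$

To see this, write (2) for $\varphi(\cdot-k)$ with $k$ constant. Multiply the test function by a nonnegative mollifier in $k-W(x,t)$, integrate over $k$, and shrink the mollifier.

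In (18) the function $\mathcal E$ need not be Lipschitz in time, so we first mollify it. This preserves the bound on $|\mathcal E|$, and hence the vanishing of $S$ at $t=0$ and for $x\le Y-KD$. Since $W$ is nonincreasing in $\mathcal E$ and $\varphi'\ge0$, inequality (19) survives when $\mathcal E_t$ is replaced by the mollified $j$. Dominated convergence then removes the mollification. Thus (19) holds for the barrier (18), with $\mathcal E_t$ read as $j$ in $\Gamma$.

At fixed $x$, $t$ and $H$, the quantity $\Gamma$ is a polynomial in $u$ and in the speed $u+c\xi$, with bounded coefficients. Evaluate it at the state on the barrier, that is, at velocity $W-2c$ and speed $W-c$. Its value there is

$$\Gamma_*=1+Y''+\frac{(c-Z)\mathbf 1_{x<Y+MD}+2\Lambda\zeta_+(\kappa F-c^3)}{2Z}.$$

Here $c^3$ is the flux of mass across the shoreward characteristic, and $F$ is the flux of relative energy across it:

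$$F=(u+c)e-j=\tfrac12c^3V^2+c\Pi-\tfrac12V(H^2-d_+^2),\qquad V=W-2c-\bar u.$$

Suppose that $x\ge Y-KD$ and $\zeta>0$. Then $d_+\lesssim D$ and $x<Y+KD$, so (13) gives

$$V+2c\ge\big(\sqrt{M-K}-C\big)\sqrt D.$$

We have $\Pi\ge H^2/2-Hd_+$. If $V\ge0$, it follows that $F\ge c^3[(V^2-Vc+c^2)/2-d_+]$. If $V<0$ and $M$ is large, then $H>d_+$, so $F\ge c^3[(V^2+c^2)/2-d_+]$. In both cases

$$F\ge c^3\left[\tfrac1{20}(V+2c)^2-d_+\right]\ge c^3/\kappa$$

for a large constant $M$, independent of $\Lambda$ and $\nu$. Consequently $\Gamma_*\ge\frac12+Y''\ge0$ throughout $x\ge Y-KD$.

Now let the actual state exceed the barrier by $y=u+2c-W>0$. Wherever $\varphi'\ne0$, both $u$ and $u+c\xi$ differ from their barrier values by at most $y$. Hence $\Gamma\ge-C'y$, with some finite $C'$ that may depend on $\Lambda$, $\nu$ and the solution.

Let $p(l)$ be the weight of the set $\{1-\xi<l\}$. Since $p(l)\asymp\min(1,l^{3/2})$,

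$$y\langle\varphi'\rangle\le2y^2p\big(y/(2c)\big)\lesssim y^2p\big(y/(4c)\big)\le4\langle\varphi\rangle.$$

So (19) gives $\frac d{dt}\int S\,dx\lesssim C'\int S\,dx$, with zero initial value. Therefore $S\equiv0$, which proves the claim.

For $x>Y+MD$ we have $W=Y'+\nu$. Letting $\nu\to0$, we find that $u\le Y'$ at all wet points there. The mass beyond any line $x=Y(t)+l$ with $l>MD$ therefore cannot increase, and it is zero initially. Thus $R\le Y+MD$, and (12) is proved.

To apply (12) we smooth the incident wave over its breaking scale. Suppose that

$$\|f_N\|_1\lesssim AN^{-\gamma},\qquad \gamma\in\{1,\tfrac43,2\}, \tag{20}$$

with $A$ small. Choose a smooth $\rho$ supported in $[0,1]$ with $\int\rho\,dt=1$ and $\int t\rho\,dt=0$. Let $\tilde f=f*\rho_\delta$, where $\rho_\delta(t)=\delta^{-1}\rho(t/\delta)$. Then

$$\|\tilde f_N\|_1\lesssim\min\big(1,(N\delta)^{-4}\big)\|f_N\|_1,\qquad \|f_N-\tilde f_N\|_1\lesssim\min\big(1,(N\delta)^2\big)\|f_N\|_1.$$

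It follows that $B_{7/2}\lesssim A\delta^{\gamma-7/2}$. We make this as small as (12) requires by setting $\delta^{7/2-\gamma}=C_0A$ with a large constant $C_0$. Summing geometric series gives

$$\|f-\tilde f\|_2\lesssim B_{1/2}(f-\tilde f)\lesssim\delta^3,\qquad B_{5/2}\lesssim\delta.$$

If $\gamma<3/2$, then also $B_{3/2}\lesssim\delta^2$. We may take $D\asymp\delta^2$, and (10), (12) and (16) give

$$|R|+|\bar\eta|\lesssim\delta^2\asymp A^{4/(7-2\gamma)},\qquad E\lesssim\delta^6. \tag{21}$$

A profile of bounded variation satisfies (20) with $\gamma=1$ and $A=\operatorname{Var}f$. This gives the first runup law.

*If $\operatorname{Var}f\le na$ and $a$ is small, then for any shape and any steepness, jumps included,*

$$|R(t)|\le Ca^{4/5}. \tag{22}$$

Assume in addition that $\operatorname{Var}f'\lesssim s$. Then (20) also holds with $\gamma=2$ and $A=s$. For this choice, $\delta\asymp s^{2/3}$ and $B_{3/2}(f-\tilde f)\lesssim\delta^2$. Let $B$ be a small number with $B_{3/2}(f)\lesssim B$, and put $\mathrm{Br}=s^4/B^3$. If $\mathrm{Br}\le1$, we may take $D\asymp\delta^2+(B\delta)^{2/3}\asymp B\,\mathrm{Br}^{1/9}$. Since $B_{1/2}\lesssim a$, estimates (9) and (12) give

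$$|R(t)-Y_0[f](t-2)|\lesssim B\,\mathrm{Br}^{1/9}+a. \tag{23}$$

This justifies the model (8) with an error bound, even if small bores are present.

Because $\|f_N\|_1\lesssim\min(a/N,s/N^2)$, one may always take $B=\sqrt{as}$. Moreover, $f(t)-f(t-v)\le\min(sv,a)$, so

$$Y_0[f]\le\int_0^\infty\min(sv,a)\,v^{-3/2}dv=4\sqrt{as}.$$

This step is a one-sided form of a known inequality for fractional derivatives; see (Arestov, 1979). We obtain the second law.

*If $\operatorname{Var}f\le na$, $\operatorname{Var}f'\le ns$ and $a$ is small, then*

$$R_{\max}\le4\sqrt{as}\,\big(1+C\,\mathrm{Br}^{1/9}\big)+Ca,\qquad \mathrm{Br}=s^{5/2}a^{-3/2}. \tag{24}$$

For $\mathrm{Br}\ge1$ this follows from (22). For a sine wave, $\mathrm{Br}$ is the usual breaking parameter up to a numerical factor.

The coefficient 4 cannot be lowered. Consider the *straight front*, for which $f$ rises with slope $s\ge a$ to the level $a$, stays there until $t=1$, and returns linearly to zero at $t=2$. It has $Y_0[f](a/s)=4\sqrt{as}$. By (23), $R_{\max}/(4\sqrt{as})\to1$ whenever $a\ll s\ll a^{3/5}$.

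We turn to the deformed sine wave (4). On $|\theta|\le\pi$ we have $\tau'\asymp\varepsilon+\theta^2\gtrsim|\tau|^{2/3}$, and

$$f'=\frac{a_0\omega\cos\theta}{\tau'},\qquad f''=-\frac{a_0\omega^2\sin\theta}{\tau'^3}.$$

Put $A=a_0\omega^{1/3}$. These formulas show that $f$ is Hölder continuous with exponent $1/3$ and constant $CA$. They also give $|f''|\lesssim Al^{-5/3}$, where $l$ is the distance to the nearest front midpoint or end of the train. The second difference of $f$ with step $v$ therefore has $L^1$ norm $O(A|v|^{4/3})$. The octave kernels with $N>1$ are even and have mean zero, so (20) holds with $\gamma=4/3$, uniformly in $s$.

Since also $\operatorname{Var}f'\lesssim s$, we have $B_{3/2}(f)\lesssim\sum_N\min(AN^{1/6},sN^{-1/2})$. In (23) we may thus take

$$B=A^{3/4}s^{1/4}\asymp R_{\sin}(s/s_0)^{1/4},\qquad \mathrm{Br}=a_0\omega^{5/2}(s/s_0)^{13/4}. \tag{25}$$

To evaluate (8), shift $\theta$ by a multiple of $2\pi$ so that the current period is $|\theta|\le\pi$. Then

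$$\frac{Y_0[f]}{R_{\sin}}=\frac1{\sqrt\pi}\int_{-\pi}^\theta\frac{\cos\vartheta\,d\vartheta}{\sqrt{\tau(\theta)-\tau(\vartheta)}}+O(1).$$

Earlier periods contribute $O(1)$, because $\tau(\theta)-\tau(\vartheta)\ge\min(-\pi-\vartheta,\pi/2)$ for $\vartheta<-\pi$. For the same reason, $Y_0[f]=O(R_{\sin})$ after the train has passed.

Let $\tau_0=\varepsilon\theta+\theta^3/6$. On $[-\pi,\pi]$ the ratio $\tau'/\tau_0'$ is bounded away from zero and equals $1+O(\theta^2)$. Also,

$$\tau_0(\theta)-\tau_0(\vartheta)\asymp(\theta-\vartheta)(\varepsilon+\theta^2+\vartheta^2).$$

Replacing $\tau$ by $\tau_0$ and $\cos\vartheta$ by 1 therefore changes the integrand by $O((\theta-\vartheta)^{-1/2})$, and the integral by $O(1)$. Extending the lower limit to $-\infty$ costs another $O(1)$. With $\theta=\sqrt{6\varepsilon}\,y$ we obtain, uniformly in $\varepsilon$ and $\theta$,

$$\frac{Y_0[f]}{R_{\sin}}=\frac{(6/\varepsilon)^{1/4}}{\sqrt\pi}\,G(y)+O(1),\qquad G(y)=\int_0^\infty\frac{dv}{\sqrt{v\,(v^2-3yv+1+3y^2)}}. \tag{26}$$

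Since $G>0$, the rundown in the model (8) is $O(R_{\sin})$ at every steepness, in agreement with the earlier computations.

The substitutions $\sqrt3\,y=\tan\beta$ and $v=\sec\beta\,\tan^2(\phi/2)$ give

$$G=2\sqrt{\cos\beta}\;\mathbf K\!\left(\tfrac12+\tfrac{\sqrt3}4\sin\beta\right),\qquad \mathbf K(k)=\int_0^{\pi/2}\frac{d\phi}{\sqrt{1-k\sin^2\phi}}. \tag{27}$$

Define $C_*=6^{1/4}\pi^{-1/2}\max G$. Tabulated values of $\mathbf K$ place the maximum near $k=0.71$ and give $C_*\approx3.45$. Combining (23), (25) and (26), we reach the third law.

*For the wave (4) with small $a_0$ and $\mathrm{Br}\le1$, every solution satisfies*

$$\frac{R_{\max}}{R_{\sin}}=C_*\left(\frac s{s_0}\right)^{1/4}\big(1+O(\mathrm{Br}^{1/9})\big)+O(1). \tag{28}$$

It remains to treat strongly breaking fronts, $\mathrm{Br}\ge1$. Here the error in (12) is as large as the runup itself, so a lower bound needs a separate argument. We use the time-averaged momentum balance.

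*In the setting of (21), let $\lambda$ be large and $\lambda\delta$ small. If $Y\ge\ell$ on a subinterval of $[0,T]$ of length $3\lambda\delta$, then*

$$R_{\max}\ge\tfrac12\ell-C\lambda^{-2/3}\delta^2. \tag{29}$$

To prove this, choose a smooth weight $\chi\ge0$ supported in the middle third of the interval, with $\int\chi\,dt=1$ and $\int|\chi''|dt\lesssim(\lambda\delta)^{-2}$. Put $Q(x)=\int\chi\mu\,dt$. On the slope, (1) gives

$$Hu^2+\tfrac12H^2=\mu+\partial_t^2\int_x^\infty\big(\mu(v,t)-\tfrac12v_-^2\big)dv.$$

Continuity of $\mu$ at $t=0$ shows that $R_{\max}\ge0$. Let $x_1=R_{\max}+\delta^2$, so that $x_1\asymp\delta^2$. Since $|H-x_-|\le|H-d_+|+|\bar\eta|$, estimate (21) gives

$$|\mu-\tfrac12x_-^2|\lesssim\delta^2(x_1-x)\qquad(-1<x\le R_{\max}).$$

Average the momentum balance with the weight $\chi$, drop $Hu^2$, and use the Cauchy inequality. This gives

$$(Q')^2\le U^2,\qquad U\equiv\sqrt{2Q+C\lambda^{-2}(x_1-x)^2}.$$

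Hence $-U'\le1+C\lambda^{-2}(x_1-x)/U$. The last term is always $O(\lambda^{-1})$. Outside an interval of length $O(\delta^2)$ it is $O(\lambda^{-2})$, because there $Q\ge x^2/4$. Also $U(R_{\max})\lesssim\delta^2/\lambda$. Integrating from $R_{\max}$ down to $-X$, where $X=\lambda^{4/3}\delta^2$, we find

$$\sqrt{2Q(-X)}\le X+R_{\max}+C\lambda^{-2/3}\delta^2.$$

On the other hand, $2\sqrt X\le\lambda\delta$. Formula (5) therefore shows that $\bar\eta\ge\ell$ for $-X\le x\le0$ and $t$ in the support of $\chi$. Since $H\ge d-|H-d_+|$,

$$Q(-X)\ge\tfrac12X^2+X\ell-C\delta^3\sqrt X=\tfrac12X^2+X\ell_1,\qquad \ell_1=\ell-C\lambda^{-2/3}\delta^2.$$

If $\ell_1\le0$, then (29) is trivial. Otherwise $0<\ell_1\le X$ by (21), so $\sqrt{2Q(-X)}\ge X+\ell_1/2$. This proves (29).

Apply it first to the straight front with $\mathrm{Br}\ge1$. Here $\delta\asymp a^{2/5}$, and the rise time $a/s$ is $O(\delta)$. For $\lambda\delta\le t\le4\lambda\delta$, formulas (8) and (9) give

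$$Y(t+2)=2at^{-1/2}\big(1+O(1/\lambda)\big)+O(a).$$

We may thus take $\ell\asymp\lambda^{-1/2}\delta^2$. For a fixed large $\lambda$ and small $a$, this dominates the error in (29). Together with (22), it shows that *for the straight front with $\mathrm{Br}\ge1$, including the bore $s=\infty$,*

$$R_{\max}\asymp a^{4/5}. \tag{30}$$

For the wave (4) we have $\delta\asymp A^{6/13}$. The condition $\mathrm{Br}\ge1$ gives $\omega\delta\gtrsim\varepsilon^{3/2}$, while $\omega\delta\asymp(a_0\omega^{5/2})^{6/13}$. Consider times with $t_1=t-\pi/\omega\asymp\lambda\delta$. Take $\lambda$ large and then $a_0\omega^{5/2}$ small. At these times $y$ is large, $\theta$ is small, and $\omega t_1\sim\theta^3/6$.

By (27), $G(y)$ is asymptotic to a positive multiple of $y^{-1/2}$. So (26) gives

$$Y_0[f]=\mathrm{const}\cdot A\,t_1^{-1/6}\,(1+o(1)).$$

For $\varepsilon=0$ the same formula follows directly with $\tau_0=\theta^3/6$. Convolution with $\rho_\delta$ and the error in (9) preserve it, so we may take $\ell\asymp\lambda^{-1/6}\delta^2$. Estimates (21) and (29) now show that *for the wave (4) with small $a_0\omega^{5/2}$ and $\mathrm{Br}\ge1$, including $s=\infty$,*

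$$R_{\max}\asymp\big(a_0\omega^{1/3}\big)^{12/13}\asymp R_{\sin}\big(a_0\omega^{5/2}\big)^{-1/13}. \tag{31}$$

In dimensional variables, a short straight front reaches the height $4\sqrt{asL}$, and no wave covered by (24) with the same $a$ and $s$ does better to leading order. This growth ends at $s\asymp\alpha(a/h)^{3/5}$. Beyond that steepness the runup remains of order $a^{4/5}h^{1/5}$, which confirms the scaling suggested by the characteristic rule.

The deformed sine wave is less effective, because its steep part has a height of only about $a_0(s_0/s)^{1/2}$. Inserting this height into the square-root law explains the exponent $1/4$ in (28). The earlier fits describe moderate steepness, where the bounded term in (26) matters: at $s=s_0$ the periodic wave has amplification 1, while the leading term is about 3.45. They cannot be extrapolated to large $s$, even within the linear model. The infinite runup they predict for a vertical front is replaced by the finite level (31).

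These results concern waves of small relative height in the shallow-water model without dispersion or friction. The leading coefficients 4 and $C_*$ are exact, and the exponents $1/2$, $1/4$, $4/5$ and $12/13$ are sharp. The remaining constants depend on the observation time and the number of oscillations and have not been evaluated. We do not claim that the error exponent $1/9$ is optimal.
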